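\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Om}{\Omega}
\newcommand{\bd}{{\partial\Omega}}
\newcommand{\e}{\varepsilon}
\newcommand{\hno}{\mathcal H^{N-1}}
\newcommand{\f}{\mathcal F}
\newcommand{\fb}{\overline{\mathcal F}}
\newcommand{\h}{\mathcal H}
\newcommand{\ca}{\mathbf 1}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dv}{div}

\title[A short proof of a relaxation formula]{A short proof of the relaxation formula for functionals with contact terms}
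\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Relaxation, contact energies, trace inequalities, Lipschitz domains}
\subjclass[2020]{49J45, 49Q20, 26B30}

\begin{document}

\begin{abstract}
Cristoferi and Gravina computed the $L^1$ relaxation of the total variation plus a contact energy, both on domains of class $C^2$ and on Lipschitz domains that are of class $C^1$ outside a closed negligible set. We give a short proof of their theorem which handles the two cases together and relies only on textbook properties of $BV$ functions. The $C^1$ hypothesis is never used, so the second case extends to every bounded Lipschitz domain.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In models of phase separation and of capillarity, a fluid pays both for its internal interfaces and for touching the wall of its container $\Om\subset\R^N$. The simplest energy that accounts for the two effects is
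\begin{equation}\label{model}
\sigma|Du|(\Om)+\int_\bd\tau(x,\tr u)\,d\hno .
\end{equation}
Modica \cite{Mod} proved that on smooth domains \eqref{model} is lower semicontinuous in $L^1$ when $\tau(x,\cdot)$ is $\sigma$-Lipschitz. He also exhibited two ways in which this property can be lost.
\begin{enumerate}[label=(E.\arabic*),ref=E.\arabic*]
\item\label{E1} \emph{Concentration at a corner.} If $\Om=(0,1)^2$, $\sigma=1$, and $\tau(x,p)=\lambda p$, the functions $n\ca_{\{x_1+x_2<1/n\}}$ tend to zero in $L^1$ and have energy $\sqrt2+2\lambda$. This is negative for $\lambda<-\sqrt2/2$.
\item\label{E2} \emph{Formation of a boundary layer.} If $\tau(x,p)=\lambda|p|$ with $\lambda>\sigma$, the energy is lowered by bringing $u$ to zero within a thin layer along the wall.
\end{enumerate}

The role of corners had been studied earlier for capillary surfaces by Emmer \cite{Emm} and by Giusti \cite{Giu}. The local constant that measures their effect also governs the trace theory of Anzellotti and Giaquinta \cite{AG}; see \cite{CvdG} for its value at certain conical points. Massari and Pepe \cite{MP} treated the parametric capillarity problem. Relaxation results with more general bulk terms are due to Fonseca and Leoni \cite{FL}, and to Bouchitt\'e, Fonseca, and Mascarenhas \cite{BFM}.

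Cristoferi and Gravina \cite{CG} dealt with \eqref{E1} and \eqref{E2} simultaneously. They showed that boundary layers replace $\tau$ by its Yosida transform, and that nothing else happens as long as the negative part of $\tau$ grows slowly enough at the corners. Our purpose is to give a simpler proof of this result.

\subsection{Statement of the main result}

Throughout, $\Om\subset\R^N$ is a bounded open set with Lipschitz boundary, $N\ge2$, $M\ge1$, and $\sigma>0$. The density $\tau\colon\bd\times\R^M\to[-\infty,\infty)$ is a Carath\'eodory function, that is, measurable in $x$ for each $p$ and continuous in $p$ for $\hno$-a.e.\ $x$. We suppose that
\begin{equation}\label{LB}
\tau(x,p)\ge-c(x)-L(x)|p|\qquad\text{for $\hno$-a.e.\ $x$ and all $p$,}
\end{equation}
with $0\le c\in L^1(\bd)$ and $L\colon\bd\to[0,\sigma]$ measurable. For $u\in W^{1,1}(\Om;\R^M)$ put
\[
\f(u)\coloneqq\sigma\int_\Om|\nabla u|\,dx+\int_\bd\tau(x,\tr u)\,d\hno ,
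\]
and let $\f\coloneqq\infty$ on the rest of $L^1(\Om;\R^M)$. Our last standing assumption is that
\begin{equation}\label{finite}
\f(\tilde u)<\infty\qquad\text{for some }\tilde u\in W^{1,1}(\Om;\R^M).
\end{equation}
The object to be computed is
\[
\fb(u)\coloneqq\inf\Big\{\liminf_{n\to\infty}\f(u_n):u_n\to u\text{ in }L^1(\Om;\R^M)\Big\}.
\]
It will be compared with the functional
\[
\h(u)\coloneqq\sigma|Du|(\Om)+\int_\bd\hat\tau(x,\tr u)\,d\hno,
\qquad
\hat\tau(x,p)\coloneqq\inf_{q\in\R^M}\big\{\tau(x,q)+\sigma|p-q|\big\},
\]
defined on $BV(\Om;\R^M)$ and set equal to $\infty$ on the rest of $L^1(\Om;\R^M)$.

\begin{definition}[\cite{AG,Giu}]\label{def:q}
For $z\in\bd$ let
\[
q_\bd(z)\coloneqq\lim_{\rho\to0^+}\ \sup_E\ \frac1{|D\ca_E|(\Om)}\int_\bd\tr\ca_E\,d\hno,
\]
where $E$ ranges over the subsets of $\Om\cap B(z,\rho)$ of positive measure and finite perimeter in $\Om$.
\end{definition}

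\begin{theorem}\label{thm:main}
Under the standing assumptions, the following hold.
\begin{itemize}
\item[$(i)$] If $\bd$ is of class $C^2$, then $\fb=\h$ on $BV(\Om;\R^M)$.
\item[$(ii)$] If $L$ is continuous and, for some $\e_0>0$,
\begin{equation}\label{Lq}
L(z)q_\bd(z)\le(1-2\e_0)\sigma\qquad\text{for all }z\in\bd,
\end{equation}
then $\fb=\h$ on $L^1(\Om;\R^M)$.
\end{itemize}
\end{theorem}

This contains Theorem 1.4 of \cite{CG} (we use the numbering of the arXiv version of October 2020). There, part $(ii)$ carries the further hypothesis that $\bd$ be \emph{almost of class $C^1$}, that is, of class $C^1$ away from a closed $\hno$-null set. General Lipschitz domains are left as a question in Section 1.2 of \cite{CG}.

\subsection{Discussion of the proof and additional remarks}

Each hypothesis of Theorem \ref{thm:main} serves only to provide a trace inequality
\begin{equation}\label{T}
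\int_\bd L\tr v\,d\hno\le\theta\sigma|Dv|(\Om)+C\int_\Om v\,dx
\qquad\text{for all nonnegative }v\in BV(\Om),
\end{equation}
with $\theta=1$ in case $(i)$ and $\theta<1$ in case $(ii)$.

Let us describe how \eqref{T} is used. Moving the boundary value by a distance $t$ saves at most $\sigma t$ in contact energy, by the definition of $\hat\tau$. By \eqref{LB}, it also saves at most $h+Lt$ for a suitable integrable function $h$. In \cite{CG} the choice between these bounds is made according to the \emph{position} on $\bd$: the first is used where the boundary is nearly flat, the second near the singular set. We choose according to the \emph{size of $t$}. Large values are controlled by \eqref{T}. Bounded values are controlled, on any Lipschitz domain, by the lower semicontinuity of the total variation in $\R^N$. This is Lemma \ref{lem:key}. It replaces the two liminf proofs of \cite{CG}, together with their auxiliary smooth domains and the covering of the singular set.

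For the limsup inequality we build the boundary layer directly over a Lipschitz graph, where its cost is exactly the area element. No flattening is needed. The new boundary value is obtained by minimizing over finitely many competitors. This removes the use of Scorza Dragoni's theorem, as well as the reductions to continuous $u$ and to $\|L\|_{L^\infty}<\sigma$.

Several ingredients are classical, and we claim no novelty for them. Localizing $u_n-u$ near the boundary is Modica's idea \cite{Mod}, also followed in \cite{CG}. The lower bound for bounded functions is the passage to the complement familiar from parametric capillarity (see \cite{MP} and \cite[Chapter 19]{Mag}). Sharp isoperimetric conditions akin to \eqref{T} drive the semicontinuity theorems for measure data of Schmidt \cite{Sch} and of Ficola and Schmidt \cite{FS}, and the latter also work with truncations. Lemma \ref{lem:ext} is the sharp form of Gagliardo's theorem \cite{Gag}, recorded for scalar functions in \cite[Lemma 5.5]{Anz}. Lemma \ref{lem:trace} and its proof follow \cite{FL} and \cite{Giu}. In Proposition \ref{prop:limsup}, Step 1 is as in \cite[Lemma 2.1]{BFM} and \cite{CG}, while Step 2 is an elementary case of the interchange of infimum and integral \cite{Roc}. All of these steps are proved below. To our knowledge, Lemma \ref{lem:key} and its use in this problem are new.

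\subsection{Plan of the paper}

Section \ref{sec:prelim} lists the facts about $BV$ that we take for granted, and proves the extension lemma and \eqref{T}. The two inequalities are established in Sections \ref{sec:liminf} and \ref{sec:limsup}. Section \ref{sec:further}, which is not needed for Theorem \ref{thm:main}, covers discontinuous densities and shows that \eqref{T} is necessary.

\section{Preliminary results}\label{sec:prelim}

\subsection{Functions of bounded variation}

Vectors and matrices carry the Euclidean norm, and $\nu$ is the outer unit normal to $\bd$. We use the following standard facts, for which see \cite[Chapter 3]{AFP}, in particular Theorems 3.9, 3.40, 3.87, and 3.88.
\begin{enumerate}[label=(B.\arabic*),ref=B.\arabic*]
\item\label{B1} On an open set $A$, the total variation $v\mapsto|Dv|(A)\in[0,\infty]$ is lower semicontinuous under $L^1$ convergence. So is $v\mapsto\int_A\psi\,d|Dv|$ on $BV$, for $0\le\psi\in C^1_c(A)$.
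\item\label{B2} If $v\in BV(\Om;\R^M)$ and $0\le\psi\in C^1(\R^N)$, then $|v|$ and $\psi v$ have bounded variation, and
\[
\big|D|v|\big|\le|Dv|,\qquad|D(\psi v)|\le\psi|Dv|+|\nabla\psi||v|\,\mathcal L^N .
\]
For scalar $v$, the coarea formula $|Dv|(\Om)=\int_\R|D\ca_{\{v>t\}}|(\Om)\,dt$ holds.
\item\label{B3} The trace is a bounded linear map $BV(\Om;\R^M)\to L^1(\bd;\R^M)$, characterized by
\[
\lim_{r\to0^+}r^{-N}\int_{\Om\cap B(x,r)}|v(y)-\tr v(x)|\,dy=0\qquad\text{for $\hno$-a.e.\ }x\in\bd.
\]
Hence it commutes with composition by Lipschitz maps and with multiplication by $C^1$ functions. For scalar $v$ and $\varphi\in C^1(\R^N;\R^N)$,
\begin{gather}
\int_\bd(\varphi\cdot\nu)\tr v\,d\hno=\int_\Om\varphi\cdot dDv+\int_\Om v\dv\varphi\,dx,\label{GG}\\
|D(v\ca_\Om)|(\R^N)=|Dv|(\Om)+\int_\bd|\tr v|\,d\hno .\label{zero}
\end{gather}
\item\label{B4} For $u\in BV(\Om;\R^M)$ there are $v_n\in W^{1,1}(\Om;\R^M)$ with $v_n\to u$ in $L^1$ and $\int_\Om|\nabla v_n|\,dx\to|Du|(\Om)$. For any such sequence, $\tr v_n\to\tr u$ in $L^1(\bd;\R^M)$.
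\end{enumerate}

A \emph{chart} is an open set $U$ such that, after a rigid motion, $\Om\cap U=\{x\in U:x_N>f(x')\}$ with $f\colon\R^{N-1}\to\R$ Lipschitz. A \emph{partition of unity} for a finite open cover $\{U_i\}$ of $\bd$ consists of functions $\psi_i\in C^1_c(U_i;[0,1])$ whose sum is at most $1$ in $\R^N$ and equals $1$ on $\bd$.

\begin{lemma}\label{lem:ext}
Given $g\in L^1(\bd;\R^M)$ and $\e>0$, there is $w\in W^{1,1}(\Om;\R^M)$ with
\[
\tr w=g,\qquad\int_\Om|w|\,dx\le\e,\qquad\int_\Om|\nabla w|\,dx\le\int_\bd|g|\,d\hno+\e .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1:} Suppose that $g$ is the restriction of some $G\in C^1_c(U;\R^M)$, where $U$ is a chart. For $\delta>0$ the Lipschitz function
\[
w_\delta(x)\coloneqq G(x)\Big(1-\frac{x_N-f(x')}\delta\Big)^+,\qquad x\in\Om,
\]
has trace $g$ and vanishes outside the strip $S_\delta\coloneqq\{0<x_N-f(x')<\delta\}$. Thus $w_\delta\to0$ in $L^1$ as $\delta\to0$. Moreover,
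\[
\int_\Om|\nabla w_\delta|\,dx\le\int_{S_\delta}|\nabla G|\,dx
+\int_{\R^{N-1}}\Big(\frac1\delta\int_0^\delta|G(x',f(x')+t)|\,dt\Big)\sqrt{1+|\nabla f(x')|^2}\,dx'.
\]
By the area formula the right-hand side tends to $\int_\bd|g|\,d\hno$. So $w_\delta$ works for small $\delta$.

\textbf{Step 2:} Restrictions of $C^1_c(\R^N;\R^M)$ functions are dense in $L^1(\bd;\R^M)$. Telescoping a rapidly convergent approximation, we can therefore write
\[
g=\sum_{j\ge1}g_j,\qquad\sum_{j\ge1}\|g_j\|_{L^1(\bd)}\le\|g\|_{L^1(\bd)}+\frac\e2,
\]
where each $g_j$ is such a restriction. Splitting every $g_j$ by a partition of unity for a cover by charts leaves the sum of the norms unchanged. Hence we may assume that Step 1 applies to each $g_j$. Let $w_j$ be the resulting extension, with $2^{-j-1}\e$ in place of $\e$. The series $w\coloneqq\sum_jw_j$ converges in $W^{1,1}$ and satisfies the two estimates, and $\tr w=g$ because the trace is bounded.
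\end{proof}

\subsection{Sharp trace inequalities}

Note that $q_\bd$ is finite: in a chart, \eqref{GG} with $\varphi=-e_N$ and $v=\ca_E$ gives $q_\bd\le(1+\|\nabla f\|_{L^\infty}^2)^{1/2}$.

\begin{lemma}\label{lem:trace}
Inequality \eqref{T} holds with $\theta=1$ in case $(i)$ of Theorem \ref{thm:main}, and with $\theta=1-\e_0$ in case $(ii)$.
\end{lemma}

\begin{proof}
In case $(i)$, the normal extends to each $C^2$ chart as the $C^1$ unit field $(\nabla f,-1)/\sqrt{1+|\nabla f|^2}$. A partition of unity glues these fields into $\varphi\in C^1_c(\R^N;\R^N)$ with $|\varphi|\le1$ and $\varphi=\nu$ on $\bd$. Since $L\le\sigma$, \eqref{GG} gives \eqref{T}.

In case $(ii)$, by \eqref{Lq} and the continuity of $L$, we can cover $\bd$ by finitely many balls $B_i$ and find positive numbers $\ell_i,\kappa_i$ with $\ell_i\kappa_i\le(1-\e_0)\sigma$ such that $L\le\ell_i$ on $\bd\cap B_i$ and
\[
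\int_\bd\tr\ca_E\,d\hno\le\kappa_i|D\ca_E|(\Om)\qquad\text{for all $E\subset\Om\cap B_i$ of finite perimeter in $\Om$.}
\]
Take a partition of unity $\{\psi_i\}$ for this cover and $0\le v\in BV(\Om)$. For a.e.\ $t>0$ the set $E_t\coloneqq\{\psi_iv>t\}$ is admissible above. By \eqref{B3} and Chebyshev's inequality, $\tr\ca_{E_t}=1$ almost everywhere on $\{\psi_i\tr v>t\}$. Hence $\hno(\{\psi_i\tr v>t\})\le\kappa_i|D\ca_{E_t}|(\Om)$. Integrating in $t$ and using \eqref{B2}, we get
\[
\int_\bd L\psi_i\tr v\,d\hno\le\ell_i\kappa_i|D(\psi_iv)|(\Om)
\le(1-\e_0)\sigma\Big(\int_\Om\psi_i\,d|Dv|+\int_\Om|\nabla\psi_i|v\,dx\Big).
\]
Summing over $i$ yields \eqref{T}.
\end{proof}

\subsection{The Yosida transform}

Let $\{q_j\}_{j\ge1}$ be dense in $\R^M$. For $\hno$-a.e.\ $x$ and all $p$, the continuity of $\tau(x,\cdot)$ gives
\begin{equation}\label{countable}
\hat\tau(x,p)=\inf_{j\ge1}\big\{\tau(x,q_j)+\sigma|p-q_j|\big\},
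\end{equation}
while \eqref{LB} and $L\le\sigma$ give the first inequality in
\begin{equation}\label{bounds}
-c(x)-L(x)|p|\le\hat\tau(x,p)\le\tau(x,\tr\tilde u(x))+\sigma|p-\tr\tilde u(x)|.
\end{equation}
The second is immediate from the definition. By \eqref{LB} and \eqref{finite}, $\tau(\cdot,\tr\tilde u)\in L^1(\bd)$. Consequently $\hat\tau(\cdot,\tr u)$ is measurable and integrable for every $u\in BV(\Om;\R^M)$.

\section{Liminf inequality}\label{sec:liminf}

\begin{proposition}\label{prop:liminf}
Assume \eqref{T} with $\theta\le1$, and let $u_n\to u$ in $L^1(\Om;\R^M)$. If $u\in BV(\Om;\R^M)$, or if $\theta<1$, then
\[
\liminf_{n\to\infty}\f(u_n)\ge\h(u).
\]
\end{proposition}

The core of the argument is a statement about scalar functions that tend to zero.

\begin{lemma}\label{lem:key}
Assume \eqref{T} with $\theta\le1$. Let $h\in L^1(\bd)$ and $w_n\in BV(\Om)$ be nonnegative, with $w_n\to0$ in $L^1(\Om)$. Then the quantities
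\[
\mathcal R_n\coloneqq\sigma|Dw_n|(\Om)-\int_\bd\min\{\sigma\tr w_n,\ h+L\tr w_n\}\,d\hno
\]
satisfy $\liminf_n\mathcal R_n\ge0$.
\end{lemma}

\begin{proof}
Fix $k>0$ and let $A_k\coloneqq\{x\in\bd:0<k(\sigma-L(x))<h(x)\}$. For every $t\ge0$,
\[
\min\{\sigma t,\ h+Lt\}\le\sigma\min\{t,k\}+L(t-k)^++h\ca_{A_k}\qquad\text{on }\bd .
\]
Indeed, if $t\le k$ or $L=\sigma$, the first two terms on the right add up to $\sigma t$. Otherwise they add up to $Lt+k(\sigma-L)$, and $k(\sigma-L)+h\ca_{A_k}\ge h$.

Set $a_n\coloneqq\min\{w_n,k\}$ and $b_n\coloneqq(w_n-k)^+$. The coarea formula gives $|Dw_n|(\Om)=|Da_n|(\Om)+|Db_n|(\Om)$. Using the inequality above with $t=\tr w_n$, and then \eqref{T} with $v=b_n$, we obtain
\begin{equation}\label{split}
\mathcal R_n\ge\sigma\Big(|Da_n|(\Om)-\int_\bd\tr a_n\,d\hno\Big)-C\int_\Om b_n\,dx-\int_{A_k}h\,d\hno .
\end{equation}
The nonnegative functions $(k-a_n)\ca_\Om$ converge to $k\ca_\Om$ in $L^1(\R^N)$. So \eqref{B1} and \eqref{zero} give
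\[
k\hno(\bd)\le\liminf_{n\to\infty}\Big(|Da_n|(\Om)+\int_\bd(k-\tr a_n)\,d\hno\Big),
\]
which says that the bracket in \eqref{split} has nonnegative lower limit. Since $b_n\to0$ in $L^1(\Om)$, it follows that $\liminf_n\mathcal R_n\ge-\int_{A_k}h\,d\hno$. As $k\to\infty$ the sets $A_k$ decrease to a null set, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:liminf}]
Passing to a subsequence, we may suppose that $\sup_n\f(u_n)<\infty$, so that $u_n\in W^{1,1}(\Om;\R^M)$. By \eqref{LB} and \eqref{T} with $v=|u_n|$,
\[
\f(u_n)\ge(1-\theta)\sigma\int_\Om|\nabla u_n|\,dx-\|c\|_{L^1(\bd)}-C\int_\Om|u_n|\,dx .
\]
If $\theta<1$, this bounds the gradients in $L^1$. Thus $u\in BV(\Om;\R^M)$ in either case.

Fix $\psi\in C^1_c(\Om;[0,1])$ and apply Lemma \ref{lem:key} to
\[
w_n\coloneqq(1-\psi)|u_n-u|,\qquad h\coloneqq\hat\tau(\cdot,\tr u)+c+L|\tr u|.
\]
Here $h$ is nonnegative and integrable by \eqref{bounds}, and $\tr w_n=|\tr u_n-\tr u|$. The definition of $\hat\tau$ and \eqref{LB} give, respectively,
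\[
\hat\tau(x,\tr u)-\tau(x,\tr u_n)\le\sigma\tr w_n,
\qquad
\hat\tau(x,\tr u)-\tau(x,\tr u_n)\le h+L\tr w_n .
\]
Therefore
\[
\f(u_n)\ge\sigma\Big(\int_\Om|\nabla u_n|\,dx-|Dw_n|(\Om)\Big)+\int_\bd\hat\tau(x,\tr u)\,d\hno+\mathcal R_n .
\]
By \eqref{B2}, the bracket is at least
\[
\int_\Om\psi|\nabla u_n|\,dx-\int_\Om(1-\psi)\,d|Du|-\int_\Om|\nabla\psi||u_n-u|\,dx .
\]
Hence \eqref{B1} and Lemma \ref{lem:key} yield
\[
\liminf_{n\to\infty}\f(u_n)\ge\sigma\int_\Om(2\psi-1)\,d|Du|+\int_\bd\hat\tau(x,\tr u)\,d\hno .
\]
It remains to let $\psi\uparrow1$ in $\Om$.
\end{proof}

\section{Limsup inequality}\label{sec:limsup}

This half of the proof needs only the standing assumptions.

\begin{proposition}\label{prop:limsup}
For every $u\in L^1(\Om;\R^M)$ we have $\fb(u)\le\h(u)$.
\end{proposition}

\begin{proof}
We may suppose that $u\in BV(\Om;\R^M)$.

\textbf{Step 1:} We claim that for every $p\in L^1(\bd;\R^M)$,
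\begin{equation}\label{anyp}
\fb(u)\le\sigma|Du|(\Om)+\int_\bd\big[\tau(x,p)+\sigma|p-\tr u|\big]\,d\hno .
\end{equation}
Take $v_n$ from \eqref{B4}, and $w_n$ from Lemma \ref{lem:ext} with $g=p-\tr v_n$ and $\e=1/n$. Then $v_n+w_n\to u$ in $L^1$ and $\tr(v_n+w_n)=p$, so
\[
\f(v_n+w_n)\le\sigma\int_\Om|\nabla v_n|\,dx+\sigma\int_\bd|p-\tr v_n|\,d\hno+\frac\sigma n+\int_\bd\tau(x,p)\,d\hno .
\]
Letting $n\to\infty$ gives \eqref{anyp}.

\textbf{Step 2:} Regard the points $q_1,q_2,\dots$ of \eqref{countable} as constant functions on $\bd$, and add to them $q_0\coloneqq\tr\tilde u$. Define
\[
f_j(x)\coloneqq\tau(x,q_j(x))+\sigma|q_j(x)-\tr u(x)|,\qquad j\ge0.
\]
For $k\in\N$ let $p_k(x)\coloneqq q_j(x)$, where $j$ is the first index at which $\min_{0\le j\le k}f_j(x)$ is attained. Then $p_k\in L^1(\bd;\R^M)$, and \eqref{anyp} with $p=p_k$ reads
\[
\fb(u)\le\sigma|Du|(\Om)+\int_\bd\min_{0\le j\le k}f_j\,d\hno .
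\]
The integrands are bounded above by $f_0\in L^1(\bd)$, and by \eqref{countable} and \eqref{bounds} they decrease to $\hat\tau(\cdot,\tr u)$. Monotone convergence completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:trace} and Proposition \ref{prop:liminf} give $\fb\ge\h$, on $BV(\Om;\R^M)$ in case $(i)$ and on $L^1(\Om;\R^M)$ in case $(ii)$. Proposition \ref{prop:limsup} is the reverse inequality.
\end{proof}

\section{Further generalizations and remarks}\label{sec:further}

\subsection{Upper semicontinuous densities}

The Carath\'eodory property entered the argument in two places: the measurability of $x\mapsto\tau(x,p(x))$ for measurable $p$, and formula \eqref{countable}. The first holds whenever $\tau$ is measurable for the product of the $\sigma$-algebras of $\hno$-measurable subsets of $\bd$ and Borel subsets of $\R^M$. The second holds whenever $\tau(x,\cdot)$ is upper semicontinuous for $\hno$-a.e.\ $x$, because such a function has the same infimum on a dense set as on the whole space. Theorem \ref{thm:main} is therefore valid for these densities, with the same proof. This recovers Theorem 5.1 of \cite{CG} without its additional integrability hypothesis.

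\subsection{Necessity of the trace inequality}

The condition isolated above is exactly the one required by the relaxation formula.

\begin{proposition}
Let $L\colon\bd\to[0,\sigma]$ be measurable. The identity $\fb=\h$ holds on $BV(\Om;\R^M)$ for all $c$ and $\tau$ satisfying the standing assumptions if and only if \eqref{T} holds with $\theta=1$ and some $C$.
\end{proposition}

\begin{proof}
Sufficiency is contained in Propositions \ref{prop:liminf} and \ref{prop:limsup}. If \eqref{T} with $\theta=1$ fails for every $C$, then after rescaling there are nonnegative $v_n\in BV(\Om)$ with
\[
1=\int_\bd L\tr v_n\,d\hno-\sigma|Dv_n|(\Om)>n\int_\Om v_n\,dx .
\]
Choose $\tau(x,p)\coloneqq-L(x)|p|$, for which $\hat\tau=\tau$, and a unit vector $e\in\R^M$. Proposition \ref{prop:limsup} gives $\fb(v_ne)\le\h(v_ne)=-1$. Since $v_ne\to0$ in $L^1$ and $\fb$ is lower semicontinuous, $\fb(0)\le-1<0=\h(0)$.
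\end{proof}

\end{document}
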